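\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Maximum size of graph-creating sets of path factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two graphs on the same vertex set are $G$-creating if their union contains $G$.
Solt\'esz asked whether the maximum number of pairwise $C_{2k}$-creating partitions of $n$ vertices
into paths on $k-1$ vertices is exponential in $n$.
We show that the answer is negative for every $k\ge5$: the maximum is $n^{\Theta(n)}$,
with constants in the exponent that do not depend on $k$. For $k=3$ the answer is positive.
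We also characterize the connected graphs $G$ for which there are $n^{\Omega(n)}$ Hamiltonian paths,
or path factors, with linearly many copies of $G$ in each pairwise union.
For every other connected graph, such a set has size at most $(\log n)^{O(n)}$.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$ and denote by $P_m$ and $C_m$ the path and the cycle on $m$ vertices.
A \emph{$P_m$-factor} is a spanning subgraph of $K_n$ all of whose components are isomorphic to $P_m$.
Two subgraphs of $K_n$ are \emph{$G$-creating} if their union contains a copy of $G$.
Let $F_n(m,G)$ be the largest number of pairwise $G$-creating $P_m$-factors, and
let $H_n(G)$ be the largest number of pairwise $G$-creating Hamiltonian paths.

The study of $H_n(G)$ was started by K\"orner, Messuti and Simonyi~\cite{KMS}.
Cohen, Fachini and K\"orner~\cite{CFK} proved that $H_n(C_4)\ge n^{n/2-o(n)}$,
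and Harcos and Solt\'esz~\cite{HS} found a matching upper bound.
Solt\'esz~\cite{Soltesz} proved $H_n(C_{2k})\ge n^{n/k-o(n)}$; for upper bounds see Byrne and Tait~\cite{BT}.
The cycles in these constructions consist of two paths with $k$ edges and common ends.
Solt\'esz~\cite[Section~5]{Soltesz} asked what happens when only shorter paths are available:
how large is $F_n(k-1,C_{2k})$ for $k\ge3$, and is it exponential in $n$?
The first case, $k=3$, is a problem on perfect matchings.
For these he obtained a superexponential upper bound by extending a bound of Cibulka~\cite{Cibulka}
on pairwise reversing permutations.

We decide the question for every $k\ne4$.

\begin{theorem}
\label{thm:cycles}
There is an absolute constant $c>0$ such that for every $k\ge5$ and all sufficiently large $n$,
\[
n^{cn}\le F_n(k-1,C_{2k})\le n^n .
\]
For $k=3$, we have $2^{\lfloor n/6\rfloor}\le F_n(2,C_6)\le4^n$.
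\end{theorem}

The bound $n^{cn}$ is Corollary~\ref{cor:cycles} in Section~\ref{sec:lb},
and the bound $4^n$ is Claim~\ref{cl:matchings} in Section~\ref{sec:ub}.
The other two are immediate. There are at most $n!$ factors altogether, and we can choose
one of the two perfect matchings independently in each of $\lfloor n/6\rfloor$ disjoint hexagons.

The construction creates many graphs besides cycles.
Let $m\ge2$ and let $\Pi=\{K_1,\dots,K_r\}$ be a partition of $[m]$.
Let $X$ be a finite multigraph whose edges are properly coloured with colours from $[r]$.
Take a path $(x,1),\dots,(x,m)$ for each vertex $x$ of $X$.
For each edge $xy$ of colour $i$ and each $j\in K_i$, identify $(x,j)$ with $(y,j)$.
We denote the resulting simple graph by $X[\Pi]$.
If $X$ is a tree, then $X[\Pi]$ is an \emph{amalgam of height $m$}.

\begin{theorem}
\label{thm:general}
Let $G$ be a connected graph with at least two vertices.
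There are constants $c,C>0$ such that the following holds for all sufficiently large $n$.
\begin{enumerate}
\item[(i)] If $G$ is a subgraph of an amalgam, then there are at least $n^{cn}$ Hamiltonian paths in $K_n$
such that the union of any two contains at least $cn$ copies of $G$.
\item[(ii)] Otherwise, among any more than $(\log n)^{Cn}$ Hamiltonian paths in $K_n$
there are two whose union contains at most $Cn/\log\log n$ copies of $G$.
\end{enumerate}
For every fixed $m\ge2$, the same is true for $P_m$-factors and amalgams of height~$m$.
\end{theorem}

Part (i) is Claim~\ref{cl:amalgam} and part (ii) is Corollary~\ref{cor:ub}.
Every finite part of the square grid lies in an amalgam by Observation~\ref{obs:grid},
which gives the following.

\begin{corollary}
Every finite subgraph $G$ of the square grid satisfies $H_n(G)=n^{\Theta(n)}$.
\end{corollary}

Part (ii) produces a union with few copies of $G$, not one without any.
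So it does not bound $H_n(G)$ itself, and the case $k=4$ of Solt\'esz's question remains open.
In that case it gives a partial answer.
An amalgam of height $3$ is a tree if all classes of $\Pi$ are intervals,
and its blocks are edges and $4$-cycles if $\Pi=\{\{1,3\},\{2\}\}$.
Hence at most $(\log n)^{O(n)}$ $P_3$-factors can pairwise create linearly many $8$-cycles.

Whenever we speak of $P_m$-factors, $n$ is divisible by $m$.
Copies of a graph need not be induced, and two parallel edges of a multigraph count as a cycle of length~$2$.
Unless called absolute, constants may depend on all the fixed parameters.
Logarithms are binary.

\section{Lower Bound}
\label{sec:lb}

Fix a partition $\Pi=\{K_1,\dots,K_r\}$ of $[m]$ with $r\ge2$, and let $i(j)$ be the index of the class containing $j$.
Let $S_N$ be the set of permutations of $[N]$.
To a tuple $\pi=(\pi_1,\dots,\pi_r)\in S_N^r$ we assign the $P_m$-factor $P(\pi)$ on $[N]\times[m]$
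formed by the paths
\[
(\pi_{i(1)}(x),1),\ (\pi_{i(2)}(x),2),\ \dots,\ (\pi_{i(m)}(x),m),\qquad x\in[N].
\]
For two tuples $\pi$ and $\sigma$, let $Y=Y(\pi,\sigma)$ be the bipartite multigraph on two copies of $[N]$
in which a left vertex $x$ and a right vertex $y$ are joined by an edge of colour $i$ whenever $\pi_i(x)=\sigma_i(y)$.
Each colour class is a perfect matching, and
\[
P(\pi)\cup P(\sigma)\cong Y[\Pi].
\]
In particular, this union contains $X[\Pi]$ for every induced subgraph $X$ of $Y$.

We need many tuples for which all the multigraphs $Y$ have few short cycles.
We select them greedily, as in the Gilbert--Varshamov bound.

\begin{lemma}
\label{lem:code}
Let $L\ge2$ and $0<\gamma\le r$ be fixed.
There is a set of at least $N^{\gamma N/L}2^{-O(N)}$ tuples such that for any two distinct members $\pi,\sigma$,
fewer than $\gamma N$ edges of $Y(\pi,\sigma)$ lie on cycles of length at most $L$.
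The factors assigned to these tuples are distinct.
\end{lemma}

\begin{proof}
Call $\pi$ and $\sigma$ \emph{close} if at least $\gamma N$ edges of $Y(\pi,\sigma)$ lie on cycles of length at most $L$.
This relation is symmetric. If $P(\pi)=P(\sigma)$, then all $rN$ edges lie on $2$-cycles, so $\pi$ and $\sigma$ are close.

We fix $\pi$ and count the tuples $\sigma$ close to it. Each is determined by $Y(\pi,\sigma)$.
For every edge that lies on a cycle of length at most $L$, choose one such cycle.
In a random linear order of the edges, it is the last edge of its chosen cycle with probability at least $1/L$.
Thus for some order, the set $D$ of edges that are last on their chosen cycles has size at least $\gamma N/L$.

An edge is named by its left end and its colour. We record which names belong to $D$.
For each edge outside $D$, we record its right end.
For each edge in $D$, we record the sequence of colours met when going from its left end to its right end
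along the rest of its cycle.
These data determine $Y$, because the earliest edge of $D$ that is not yet known
can always be found by following its sequence along known edges.
Therefore the number of tuples close to $\pi$ is at most
\[
2^{rN}\, r^{LrN}\, N^{rN-\gamma N/L}.
\]
We repeatedly select a tuple and discard all tuples close to it.
The bound follows since $|S_N^r|\ge(N/e)^{rN}$.
\end{proof}

\begin{claim}
\label{cl:amalgam}
Part (i) of Theorem~\ref{thm:general} holds, both for factors and for Hamiltonian paths.
\end{claim}

\begin{proof}
Let $G\subseteq X[\Pi]$, where $X$ is a tree on $\rho$ vertices and $\Pi$ is a partition of $[m]$ with $r$ classes.
If $r=1$, then $X[\Pi]=P_m$, and we may replace $X$ by a single vertex and $\Pi$ by any other partition.
So we assume $r\ge2$.
Apply Lemma~\ref{lem:code} with $N=\lfloor n/m\rfloor$, $L=2\rho+1$ and $\gamma=r^{-\rho-1}/2$,
and consider $Y=Y(\pi,\sigma)$ for two of the selected tuples.

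A ball of radius $\rho$ in $Y$ has at most $r^{\rho+1}$ vertices.
Hence at least $N$ of the $2N$ vertices of $Y$ are at distance more than $\rho$ from all cycles of length at most $L$.
The ball of radius $\rho$ around such a vertex $y$ induces a tree.
Map a fixed vertex of $X$ to $y$ and extend the map by following the colours.
This embeds $X$ as an induced subgraph of the ball, and so gives a copy of $G$ in $P(\pi)\cup P(\sigma)$.
A vertex of this copy lies on just two of the $2N$ paths, and one of them is within distance $\rho$ of $y$.
Thus each copy arises from at most $2r^{\rho+1}$ vertices $y$, and there are at least $\gamma N$ copies.

This proves the statement for factors.
To obtain Hamiltonian paths, orient the paths of each factor by increasing second coordinate,
concatenate them, and append the remaining $n-mN$ vertices.
Distinct factors give distinct directed paths, so we keep at least half of the set after removing duplicates.
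\end{proof}

\begin{observation}
\label{obs:grid}
Every finite subgraph of the square grid lies in an amalgam.
For every $m\ge4$ and $k\ge2$, the cycle $C_{2k}$ lies in an amalgam of height $m$.
\end{observation}

\begin{proof}
Let $\Pi$ consist of the odd and the even numbers in $[m]$.
Let $X$ be a long path on consecutive integers, coloured so that $(x,j)$ is identified with $(x+1,j)$ when $x\equiv j\pmod2$.
Place $(x,j)$ at the point $(z,j)$, where $z\in\{x-1,x\}$ and $z\equiv j\pmod2$.
Away from the ends of $X$, the neighbours of $(z,j)$ are all the points $(z\pm1,j\pm1)$ with second coordinate in $[m]$.
This is a diagonal strip of the square grid, which proves the first statement.

If $m\ge4$, then the points with $j\in\{2,3\}$ contain a path $u_0u_1\dots u_k$ far from the ends.
For $0<t<k$, define $w_t=(z,4)$ if $u_t=(z,2)$, and $w_t=(z,1)$ if $u_t=(z,3)$.
Then $w_t$ is adjacent to $u_{t-1}$ and $u_{t+1}$.
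The paths $u_0u_1w_2u_3w_4\dots u_k$ and $u_0w_1u_2w_3u_4\dots u_k$ form a cycle of length $2k$.
\end{proof}

This already gives superexponential growth for every $k\ge5$.
To make the exponent independent of $k$, we use a partition with many classes
in which four paths suffice to form the cycle.

\begin{lemma}
\label{lem:uniform}
For every fixed $k\ge24$, we have $F_n(k-1,C_{2k})\ge n^{n/64-o(n)}$.
\end{lemma}

\begin{proof}
Let $d$ be the largest integer with $2d\le k-1$ and $d\equiv k\pmod2$, so that $d\ge(k-4)/2$.
Put $a=(k-d)/2$ and $b=d-a$. Then
\[
\frac k8\le\frac{k-12}{4}\le b\le a .
\]
Let $\Pi$ be the partition of $[2d]$ with classes $K_i=\{i,i+d\}$ for $i\in[d]$.
Apply Lemma~\ref{lem:code} with $N=n/(k-1)$, $L=4$ and $\gamma=b/2$.
We obtain $N^{bN/8}2^{-O(N)}\ge n^{n/64-o(n)}$ factors.
We turn them into $P_{k-1}$-factors of $K_n$ by extending each path with $k-1-2d$ of the remaining vertices.

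Consider $Y=Y(\pi,\sigma)$ for two of the selected tuples.
For $p\in[b]$ and $q=p+a$, each edge of colour $q$ is the middle edge of a walk with colours $p,q,p$.
There are $bN$ such walks. Since $b\le a$, each edge of $Y$ belongs to at most two of them.
Fewer than $bN/2$ edges lie on cycles of length at most $4$, so some walk $y_0y_1y_2y_3$ contains no such edge.
As $Y$ is bipartite, this walk is an induced path.

We have $p<q<p+d<q+d$. In $Y[\Pi]$, start at the vertex $(y_1,q)$ and move
\begin{itemize}
\item along the path of $y_1$ to position $p$, along that of $y_0$ to $p+d$, and along that of $y_1$ to $q+d$;
\item then along the path of $y_2$ to $p+d$, along that of $y_3$ to $p$, and along that of $y_2$ to $q$.
\end{itemize}
The only identifications among the four paths come from the three edges of the walk.
So we have traced a cycle, and its length is $4a+2d=2k$.
\end{proof}

\begin{corollary}
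\label{cor:cycles}
There is an absolute constant $c>0$ such that $F_n(k-1,C_{2k})\ge n^{cn}$ for every $k\ge5$ and all sufficiently large $n$.
\end{corollary}

\begin{proof}
For $k\ge24$ we use Lemma~\ref{lem:uniform}.
The finitely many other values are covered by Claim~\ref{cl:amalgam} and Observation~\ref{obs:grid}.
\end{proof}

\section{Upper Bound}
\label{sec:ub}

We work on a set of $n$ vertices divided into $m$ \emph{layers} of equal size.
A \emph{line} is a path whose $j$-th vertex lies in the $j$-th layer for every $j\in[m]$.
A \emph{layered factor} is a partition of the vertices into lines.
For a layered factor $P$, let $E(P)$ be the set of all pairs of distinct vertices that lie on a common line of $P$.
Note that $|E(P)|\le mn$.
For a set $\Fcal$ of layered factors and a set $S$ of pairs, put
\[
\Fcal(S)=\{P\in\Fcal: S\subseteq E(P)\}.
\]
The \emph{kernel} of a nonempty set $\Fcal$ is $S=\bigcap_{P\in\Fcal}E(P)$.
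It is the edge set of a disjoint union of cliques.
The vertex sets of these cliques, including single vertices, are the \emph{pieces} of $\Fcal$.
Every line of a member of $\Fcal$ is a union of pieces.
We say that $\Fcal$ is \emph{$R$-spread} if $|\Fcal(T)|\le R^{-|T|}|\Fcal|$ for every set $T$ of pairs disjoint from the kernel.

The plan is as follows.
We shrink the given set by fixing popular pairs until it is spread.
Next we arrange that lines through a common vertex are cut into pieces in the same way,
and restore the spread property by fixing a few more pairs.
The lines of two random members then intersect, near almost every vertex, in the manner of a tree.
Thus their union is locally an amalgam.

Shrinking a set of permutations by fixing popular entries is a method of Raz~\cite{Raz},
which Cibulka~\cite{Cibulka} applied to a condition on pairs of permutations.
The form below is standard in work on sunflowers and spread approximations~\cite{ALWZ,KZ}.

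\begin{observation}
\label{obs:spread}
Let $R>1$, let $\Fcal$ be nonempty and let $S$ maximize $|\Fcal(S)|R^{|S|}$.
Then $\Fcal(S)$ is $R$-spread and its kernel is $S$.
\end{observation}

\begin{proof}
By maximality, $|\Fcal(S\cup T)|\le R^{-|T|}|\Fcal(S)|$ for every $T$ disjoint from $S$.
Taking $|T|=1$ shows that no pair outside $S$ is in the kernel.
\end{proof}

Let $\Fcal$ be $R$-spread and let $\Acal\subseteq\Fcal$ be nonempty.
A pair $f$ outside the kernel of $\Fcal$ is \emph{heavy for $\Acal$} if $|\Acal(\{f\})|>3|\Acal|/R$.

\begin{lemma}
\label{lem:heavy}
For a uniformly random $P\in\Acal$, the expected number of pairs in $E(P)$ that are heavy for $\Acal$
is at most $2\log(|\Fcal|/|\Acal|)$.
\end{lemma}

\begin{proof}
Let $B$ be the set of heavy pairs and let $w$ be the expectation in question. Then $|B|\le Rw/3$.
Since $\Fcal$ is $R$-spread,
\[
\E_{P\in\Fcal}\,2^{|B\cap E(P)|}=\sum_{T\subseteq B}\frac{|\Fcal(T)|}{|\Fcal|}
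\le\Bigl(1+\frac1R\Bigr)^{|B|}\le e^{w/3}\le2^{w/2}.
\]
By convexity, $2^w\le\E_{P\in\Acal}\,2^{|B\cap E(P)|}\le2^{w/2}|\Fcal|/|\Acal|$.
\end{proof}

Let $P,P'$ be members of a set with kernel $S$.
An \emph{alternating walk} of length $\ell\ge1$ is a sequence $v_0,\dots,v_\ell$ of vertices such that
$\{v_{i-1},v_i\}$ belongs to $E(P)\setminus S$ for odd $i$ and to $E(P')\setminus S$ for even $i$.
It is \emph{closed} if $v_\ell=v_0$.

\begin{claim}
\label{cl:walks}
Let $L$ be fixed, and let $P,P'$ be independent uniformly random members of an $R$-spread set $\Fcal$.
The probability that a closed alternating walk of length at most $L$ starts at a given vertex $v_0$ is $O((\log n)/R)$.
\end{claim}

\begin{proof}
There are $O(1)$ choices for the length $\ell$ and the layers $j_1,\dots,j_\ell$ of $v_1,\dots,v_\ell$, so we fix them.
Define $v_i$ to be the vertex of layer $j_i$ on the line through $v_{i-1}$,
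taken in $P$ for odd $i$ and in $P'$ for even $i$.

Call step $i$ \emph{light} if the value taken by $v_i$ has conditional probability at most $3/R$ given $v_1,\dots,v_{i-1}$.
Call it \emph{heavy} if it is not light and $\{v_{i-1},v_i\}$ is a pair of distinct vertices outside the kernel.
If the sequence is an alternating walk, then every step is light or heavy, and the first step is light because $\Fcal$ is $R$-spread.
The probability that step $\ell$ is light and $v_\ell=v_0$ is at most $3/R$.
It therefore suffices to bound, for each $i<\ell$, the probability that step $i$ is light and step $i+1$ is heavy.

Suppose that step $i$ uses $P'$; the other case is symmetric.
Condition on a value $h$ of $(v_1,\dots,v_{i-1})$.
This event has the form $\{P\in\Acal,\ P'\in\Acal'\}$.
Under it, $v_i$ depends only on $P'$, and so $P$ is uniform on $\Acal$ and independent of $v_i$.
Consequently, step $i+1$ can be heavy only if $v_i$ belongs to a pair of $E(P)$ that is heavy for $\Acal$.
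By Lemma~\ref{lem:heavy}, the expected number of vertices in such pairs is at most $4\log(|\Fcal|/|\Acal|)$.
Each vertex is reached by a light step $i$ with probability at most $3/R$.
Hence the conditional probability that we are bounding is at most
\[
\frac{12}{R}\log\frac{|\Fcal|}{|\Acal|}\le\frac{12}{R}\log\frac1{\Pr[h]}.
\]
The average of $\log(1/\Pr[h])$ is the entropy of $(v_1,\dots,v_{i-1})$, which is at most $L\log n$.
\end{proof}

\begin{claim}
\label{cl:ub}
Let $G$ be a connected graph that lies in no amalgam of height $m$, and let $n$ be large.
Every set $\Fcal$ of more than $(m\log^4n)^{mn}$ layered factors has two distinct members
whose union contains $O(n/\log\log n)$ copies of $G$.
\end{claim}

\begin{proof}
Put $R=\log^2n$. We shrink $\Fcal$ in three steps.

First, choose $S_1$ maximizing $|\Fcal(S_1)|R^{2|S_1|}$.
The set $\Fcal_1=\Fcal(S_1)$ is $R^2$-spread with kernel $S_1$, and $|\Fcal_1|\ge R^{-2|S_1|}|\Fcal|$.
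The pieces of $\Fcal_1$ on a line induce a partition of the set $[m]$ of layers, which we call the \emph{pattern} of the line.

Second, assign to each $P\in\Fcal_1$ the function that maps a vertex to the pattern of its line in $P$.
There are at most $m^{mn}$ such functions.
So all members of some $\Fcal'\subseteq\Fcal_1$ with $|\Fcal'|\ge m^{-mn}|\Fcal_1|$ have the same function.

Third, choose $S_2$ maximizing $|\Fcal'(S_2)|R^{|S_2|}$.
The set $\Fcal_2=\Fcal'(S_2)$ is $R$-spread with kernel $S_2\supseteq S_1$.
Let $s=|S_2\setminus S_1|$. Comparing $S_2$ with $S_1$ and using that $\Fcal_1$ is $R^2$-spread, we get
\begin{equation}
\label{eq:shrink}
R^{-s}m^{-mn}|\Fcal_1|\le|\Fcal_2|\le R^{-2s}|\Fcal_1|.
\end{equation}
Thus $R^s\le m^{mn}$, that is, $s=O(n/\log\log n)$.
Since $|S_2|\le mn$, the first inequality in~\eqref{eq:shrink} also gives $|\Fcal_2|\ge(mR^2)^{-mn}|\Fcal|>1$.

Let $g=|V(G)|$ and let $P,P'\in\Fcal_2$.
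Call a vertex \emph{bad} if it belongs to a pair of $S_2\setminus S_1$
or starts a closed alternating walk of length at most $2g$ with respect to $S_2$.
Two independent random members of $\Fcal_2$ are distinct with probability at least $1/2$.
By Claim~\ref{cl:walks} and Markov's inequality, we can choose distinct $P,P'$ for which the number of bad vertices is at most
\[
2s+O(n/\log n)=O(n/\log\log n).
\]
Call a line of $P$ or $P'$ \emph{bad} if it contains a bad vertex.
The graph $P\cup P'$ has maximum degree at most $4$, so each vertex lies in $O(1)$ copies of $G$.
It remains to prove that every copy of $G$ meets a bad line.

Suppose that some copy does not.
Let $X$ be the bipartite graph whose two sides are the lines of $P$ and the lines of $P'$ that meet the copy,
two lines from different sides being adjacent if they intersect.
The graph $X$ has at most $2g$ vertices, and it is connected because $G$ is.
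None of its lines contains a pair of $S_2\setminus S_1$, so on these lines the pieces of $\Fcal_1$ and $\Fcal_2$ coincide.

The intersection of two adjacent lines is a union of pieces.
It is a single piece, since vertices $u,v$ from two different pieces would give the closed alternating walk $u,v,u$.
Next, suppose that $X$ has a cycle, and choose a vertex in the intersection of every two consecutive lines of it.
Two consecutive chosen vertices lie on a common line in one factor and on different lines in the other.
So they form a pair outside $S_2$, and we again obtain a closed alternating walk of length at most $2g$.
Hence $X$ is a tree.

By the second step, adjacent lines have the same pattern, so all lines of $X$ have one pattern $\Pi$.
Colour each edge of $X$ by the class of $\Pi$ that corresponds to the common piece of its two lines.
The colouring is proper, because the lines of one factor are disjoint.
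The union of the lines of $X$ is therefore the amalgam $X[\Pi]$.
It contains our copy of $G$, a contradiction.
\end{proof}

\begin{corollary}
\label{cor:ub}
Part (ii) of Theorem~\ref{thm:general} holds, both for factors and for Hamiltonian paths.
\end{corollary}

\begin{proof}
Every $P_m$-factor is layered with respect to one of at most $m^n$ divisions into layers.
So the statement for factors follows from Claim~\ref{cl:ub} and the pigeonhole principle.

For Hamiltonian paths, let $g=|V(G)|$, and let $n'$ be the multiple of $2g$ with $n<n'\le n+2g$.
Orient every path and extend it to a directed cycle by appending $n'-n$ new vertices in a fixed order.
Give each vertex its position on the cycle modulo $2g$.
Losing a factor of at most $(2g)^n$, we may assume that these residues are the same for all the paths.

For each residue $a$, take a separate copy $W_a$ of the set of vertices with residues $a+1,\dots,a+g$,
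and put those with residue $a+j$ in layer $j$.
Each cycle induces a layered factor with $g$ layers on the disjoint union of the sets $W_a$, which has $gn'$ vertices.
This factor determines the cycle, and hence the path.
Since $G$ is connected, the residues of a copy of $G$ in the union of two paths lie among $g$ consecutive ones.
So the copy reappears, inside some $W_a$, in the union of the two layered factors.
We conclude by Claim~\ref{cl:ub} with $m=g$.
\end{proof}

For perfect matchings, a single copy of a cycle can be handled by a rank argument.
Matrices of exponential rank whose entries depend on the cycles formed by two matchings go back to Raz and Spieker~\cite{RS}.
The case of $C_4$ corresponds to pairwise reversing permutations, for which see Lindzey~\cite{Lindzey}.

\begin{claim}
\label{cl:matchings}
For every $k\ge2$, we have $F_n(2,C_{2k})\le4^n$.
\end{claim}

\begin{proof}
Losing a factor of at most $2^n$, we may assume that all the matchings join the same two sets of $N=n/2$ vertices.
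They then correspond to permutations of $[N]$ such that $\sigma^{-1}\pi$ has a cycle of length $k$ whenever $\pi\ne\sigma$.
Let $\omega$ be a complex primitive root of unity of order $2k$.
Define a matrix indexed by these permutations by
\[
M(\pi,\sigma)=\sum_{A,B\subseteq[N]}\omega^{|A|}\,\mathbf 1[\pi(A)=B]\,\mathbf 1[\sigma(A)=B].
\]
Its rank is at most $4^N=2^n$.
We have $\pi(A)=\sigma(A)$ exactly when $A$ is a union of cycles of $\sigma^{-1}\pi$.
Thus $M(\pi,\sigma)=\prod_Z(1+\omega^{|Z|})$, where $Z$ runs over these cycles.
The diagonal entries equal $(1+\omega)^N\ne0$, and all other entries vanish because $\omega^k=-1$.
So there are at most $2^n$ permutations.
\end{proof}

\end{document}
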